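\documentclass[11pt]{article}
\usepackage[a4paper,total={6.25in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Conditioned Brownian motion in planar domains with many holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Cranston and McConnell, the expected lifetime of conditioned Brownian motion in a planar domain is at most a constant times the area. The best constant is $1/\pi=0.3183\ldots$ for simply connected domains and is unknown in general. We prove that for arbitrary domains it is at most $2/j^2=0.3458\ldots$, where $j$ is the first zero of the Bessel function $J_0$. This determines it to within $9\%$; we do not decide whether it equals $1/\pi$. The bound is the planar case of an inequality on Riemannian surfaces, in which the area is divided by the Faber--Krahn constant. For that inequality we find the best constant, $2\pi$, which is approached by cylinders with many small holes of critical size. We also find the best constant in the boundary $3G$ inequality: the occupation density of an excursion between two points of the same boundary component of a smooth planar domain is at most $2/\pi$, whatever the number of holes, and this value is attained only in simply connected domains.
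\end{abstract}

\section{Introduction}

A Brownian particle leaves a planar domain after a mean time bounded by a multiple of the area. Cranston and McConnell \cite{CM} discovered that this remains true when the particle is conditioned to exit at a prescribed place, however unlikely that exit may be. More precisely, there is a constant $C$ such that
\begin{equation}\label{eq:CM}
\mathbb E^h_x[\tau_D]\le C\,|D|
\end{equation}
for every domain $D\subset\R^2$, every positive superharmonic function $h$ on $D$ and every starting point $x$. Here $\tau_D$ is the lifetime of Doob's $h$-process. We are concerned with the least constant $C_*$ for which \eqref{eq:CM} holds.

To see what size to expect, think of a long corridor of length $L$ and width $b$, and of a particle conditioned to cross it without touching the walls. The conditioning produces a drift $\pi/b$ along the corridor, so the crossing takes a time close to $Lb/\pi$. Hence $C_*\ge1/\pi$. Now place columns in the corridor, and require the particle to avoid them as well. The columns make survival harder, which increases the drift. They also force detours, allow the path to wind, and reduce the area. It is not clear which effect prevails.

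Without columns the answer is known. Griffin, McConnell and Verchota \cite{GMV} proved by conformal mapping that $1/\pi$ is the best constant for simply connected domains; related extremal problems are studied in \cite{BC,KS}. Multiply connected domains behave differently in some respects. For instance, the maximal lifetime need not be attained between boundary points \cite{Erven}. The proofs of \eqref{eq:CM} that apply to them \cite{CM,Chung,AM,Aikawa} decompose the domain into level bands and do not aim at the best constant. By our count, Chung's argument with dyadic levels gives $6/\pi\approx1.91$, and we know of no earlier upper bound close to $1/\pi$.

We prove that
\begin{equation}\label{eq:range}
0.3183\ldots=\frac1\pi\ \le\ C_*\ \le\ \frac2{j^2}=0.3458\ldots
\end{equation}
This falls short of the exact value of $C_*$, which we expect to be $1/\pi$. We do solve two neighbouring best-constant problems completely. The first is the form of \eqref{eq:CM} on an arbitrary surface, where the geometry enters through the Faber--Krahn constant. Its asymptotically extremal domains have many small holes, of the critical size at which they act as a killing term \cite{CioMur}. The second is the pointwise bound for the occupation density, or $3G$ inequality, between two points of one boundary component. Planar $3G$ inequalities were proved by McConnell \cite{McC}, Bass and Burdzy \cite{BB} and Hansen \cite{Hansen}. Those results allow interior poles, but do not give sharp constants for multiply connected domains.

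Several ingredients come from earlier work. Level bands go back to \cite{CM,Chung}. Energy estimates for the quotient of two superharmonic functions are used by Aikawa and Murata \cite{AM}, and principal eigenvalues of bands by Aikawa \cite{Aikawa}. Functions of the form $\sqrt{uv}\,g(\log (u/v))$ appear in the theory of optimal Hardy weights of Devyver, Fraas and Pinchover \cite{DFP}. What we add is an identity that combines these without loss. For the pointwise bound, we observe that the occupation density and the stream function of the probability current form a harmonic map. We then apply a maximum principle of the kind introduced by Sampson \cite{Sampson}.

The paper is arranged as follows. Section 2 contains the setting, the statements and their proofs. Section 3 treats three explicit examples, and Section 4 discusses what remains open. Technical lemmas are collected in the Appendix.

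\section{Mathematical setting of the problem and main results}

Throughout, $D$ is a connected open subset of a smooth Riemannian surface, with finite area $|D|$. Integrals with no measure indicated are taken with respect to area. Functions in $H^1_0(D)$ are extended by zero. For a plane vector we write $(a,b)^\perp=(-b,a)$.

\bigskip\noindent
{\bf The Faber--Krahn constant.} We set
\begin{equation}\label{eq:FK}
\Lambda(D)=\inf\Big\{|\{\varphi\ne0\}|\int_D|\nabla\varphi|^2:\ \varphi\in H^1_0(D),\ \int_D\varphi^2=1\Big\},
\end{equation}
and we assume that $\Lambda(D)>0$. If $D\subset\R^2$, the Faber--Krahn inequality gives $\Lambda(D)=\pi j^2$, where $j=2.4048\ldots$; the infimum is attained by the first eigenfunction of any disc contained in $D$.

\bigskip\noindent
{\bf The lifetime.} Since $\Lambda(D)>0$, the Poincar\'e inequality holds in $H^1_0(D)$. Hence $D$ has a Green function $G$, which we normalize by $-\Delta G(\cdot,y)=\delta_y$. We also write $G$ for the corresponding integral operator. Brownian motion has generator $\frac12\Delta$. For a positive superharmonic function $h$ and a point $x$ with $h(x)<\infty$, the expected lifetime of the $h$-process is (see \cite{Doob})
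\[
\mathbb E^h_x[\tau_D]=\frac{2}{h(x)}\int_DG(x,z)h(z)\d z .
\]
We denote by $\LL(D)$ the supremum of this quantity over all such $h$ and $x$. No probability is used below. By Lemma \ref{lm:dual},
\begin{equation}\label{eq:dual}
\LL(D)=2\sup\frac{\int_Duv}{\int_D\nabla u\cdot\nabla v},
\end{equation}
where $u=Gf$, $v=G\tilde f$, and $f,\tilde f$ range over the nonnegative, nonzero functions in $C_c^\infty(D)$. An upper bound for the lifetime is therefore a bilinear Poincar\'e inequality for pairs of potentials.

\bigskip
Our first result says that this bilinear inequality costs a factor of at most $\pi$ over the quadratic inequality contained in \eqref{eq:FK}. No assumption is made on the topology or the regularity of $D$.

\begin{thm}[Lifetime in domains of arbitrary connectivity]\label{thm1}
We have
\begin{equation}\label{eq:main}
\LL(D)\le\frac{2\pi}{\Lambda(D)}\,|D| .
\end{equation}
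In particular, $\LL(D)\le 2|D|/j^2$ for every domain $D\subset\R^2$ of finite area.
\end{thm}

The idea is to write $uv$ as an average of squares of functions supported in level bands of $u/v$. The energy of each of these functions has the same bound, in terms of the mutual energy of $u$ and $v$.

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
Let $u=Gf$ and $v=G\tilde f$ be as in \eqref{eq:dual}. They are smooth and positive in $D$, and belong to $H^1_0(D)$. Set
\[
\theta=\tfrac12\log(u/v),\qquad \ell=\tfrac12\log(uv),\qquad W=\int_D\nabla u\cdot\nabla v .
\]
Fix a nonzero real function $g\in C_c^\infty(-\frac\pi2,\frac\pi2)$, and define
\[
N=\int_\R(g^2+g'^2),\qquad A(s)=\int_s^\infty(g+g')^2,\qquad B(s)=\int_{-\infty}^s(g-g')^2 .
\]
Then $A,B\ge0$, and
\begin{equation}\label{eq:AB}
A+B=N-2g^2,\qquad A'+B'=-4gg',\qquad A'-B'=-2(g^2+g'^2).
\end{equation}

\smallskip
{\em Energy of one band.} For $t\in\R$ let
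\[
\varphi_t=\sqrt{uv}\;g(\theta-t),\qquad \alpha_t=v\,A(\theta-t),\qquad \beta_t=u\,B(\theta-t).
\]
Each of these has the form $\Phi(u,v)$, where $\Phi$ is smooth and positively homogeneous of degree one on the open quadrant, and is linear in a sector adjacent to each axis. Such a $\Phi$ extends to a Lipschitz function on $\R^2$ vanishing at the origin. Hence $\varphi_t,\alpha_t,\beta_t\in H^1_0(D)$.

We have $\nabla u=u(\nabla\ell+\nabla\theta)$ and $\nabla v=v(\nabla\ell-\nabla\theta)$. With $g,A,B$ evaluated at $\theta-t$, the relations \eqref{eq:AB} give
\begin{align*}
\frac{\nabla u\cdot\nabla\alpha_t+\nabla v\cdot\nabla\beta_t}{uv}
&=(A+B)\big(|\nabla\ell|^2-|\nabla\theta|^2\big)+(A'+B')\nabla\ell\cdot\nabla\theta+(A'-B')|\nabla\theta|^2\\
&=N\big(|\nabla\ell|^2-|\nabla\theta|^2\big)-2\,|g\nabla\ell+g'\nabla\theta|^2 .
\end{align*}
Multiplying by $uv$, we obtain the pointwise identity
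\begin{equation}\label{eq:identity}
2|\nabla\varphi_t|^2+\nabla u\cdot\nabla\alpha_t+\nabla v\cdot\nabla\beta_t=N\,\nabla u\cdot\nabla v .
\end{equation}
The second and third terms on the left have integrals $\int f\alpha_t\ge0$ and $\int\tilde f\beta_t\ge0$. Therefore
\begin{equation}\label{eq:energy}
\int_D|\nabla\varphi_t|^2\le\frac N2\,W\qquad\hbox{for every }t\in\R .
\end{equation}

\smallskip
{\em Average over the bands.} The function $\varphi_t$ vanishes outside $D_t=\{|\theta-t|<\frac\pi2\}$. By \eqref{eq:FK} and \eqref{eq:energy},
\begin{equation}\label{eq:band}
\int_D\varphi_t^2\le\frac{NW}{2\Lambda(D)}\,|D_t| .
\end{equation}
Now $\int_\R\varphi_t^2\d t=uv\int_\R g^2$ at every point of $D$, and $\int_\R|D_t|\d t=\pi|D|$. Integrating \eqref{eq:band} in $t$, we get
\[
\int_Duv\le\frac12\Big(1+\frac{\int g'^2}{\int g^2}\Big)\frac{\pi|D|}{\Lambda(D)}\,W .
\]
Finally let $g$ tend to the cosine in $H^1_0(-\frac\pi2,\frac\pi2)$. The quotient $\int g'^2/\int g^2$ tends to $1$, and \eqref{eq:main} follows from \eqref{eq:dual}.
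\end{proof}

For \eqref{eq:main} to be nearly an equality, the functions $\varphi_t$ must be nearly optimal in \eqref{eq:FK}. We arrange this on a long cylinder with a weak, uniformly distributed absorption. The absorption is produced by many small holes.

\bigskip\noindent
{\bf Perforated cylinders.} Let $\T=\R/\mathbb Z$, let $L\ge3$ be an integer, and give $\Omega=(0,L)\times\T$ the flat metric, with coordinates $(X,Y)$. Fix $k>0$. For $\varepsilon=1/n$ with $n$ large, let $D^{k,L}_\varepsilon$ be obtained from $\Omega$ by removing the closed discs centred at the points of $\varepsilon(\mathbb Z+\frac12)^2$ and of radius
\[
\delta_\varepsilon=\exp\Big(-\frac{2\pi}{k^2\varepsilon^2}\Big).
\]
This is the critical size in dimension two. The limit energy is the quadratic form of
\[
\mathcal E(\varphi,\chi)=\int_\Omega\big(\nabla\varphi\cdot\nabla\chi+k^2\varphi\chi\big).
\]

We use the following result of Cioranescu and Murat \cite{CioMur}. There are $\varepsilon$-periodic functions $\omega_\varepsilon$ with values in $[0,1]$, vanishing on the holes and converging weakly to $1$ in $H^1(\Omega)$, such that
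\begin{equation}\label{eq:corrector}
\int_\Omega\nabla\varphi_\varepsilon\cdot\nabla(\chi\omega_\varepsilon)\to\mathcal E(\varphi,\chi)
\end{equation}
whenever $\chi\in C_c^\infty(\Omega)$ and the functions $\varphi_\varepsilon$ vanish on the holes and converge weakly to $\varphi$ in $H^1(\Omega)$. In \cite{CioMur} this is proved for planar open sets. It carries over to the cylinder by applying a partition of unity to $\chi$.

\begin{thm}[Optimality of the constant on surfaces]\label{thm2}
The constant $2\pi$ in \eqref{eq:main} cannot be lowered, even among smooth subdomains of a flat cylinder. More precisely,
\[
\lim_{k\to0}\ \liminf_{L\to\infty}\ \liminf_{\varepsilon\to0}\ \frac{\LL(D^{k,L}_\varepsilon)\,\Lambda(D^{k,L}_\varepsilon)}{|D^{k,L}_\varepsilon|}=2\pi .
\]
\end{thm}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
We fix $k$ and $L$, and write $D_\varepsilon=D_\varepsilon^{k,L}$.

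\smallskip
{\em Lower bound for the lifetime.} Let $f$ and $\tilde f$ be the characteristic functions of $\{X<1\}$ and $\{X>L-1\}$. Let $u_\varepsilon,v_\varepsilon\in H^1_0(D_\varepsilon)$ be their Green potentials in $D_\varepsilon$. They are bounded in $H^1_0(\Omega)$.

Test the equation of $u_\varepsilon$ with $\chi\omega_\varepsilon$. By \eqref{eq:corrector}, every weak limit $u$ satisfies $\mathcal E(u,\chi)=\int f\chi$ for all $\chi\in C_c^\infty(\Omega)$, and the same argument applies to $v_\varepsilon$. By uniqueness and compactness, $u_\varepsilon\to U(X)$ and $v_\varepsilon\to V(X)$ in $L^2(\Omega)$, where $U$ and $V$ are the functions of Lemma \ref{lm:1d}. Lemmas \ref{lm:dual} and \ref{lm:1d} then give
\begin{equation}\label{eq:lowerL}
\liminf_{\varepsilon\to0}\LL(D_\varepsilon)\ge\lim_{\varepsilon\to0}\frac{2\int u_\varepsilon v_\varepsilon}{\int fv_\varepsilon}\ge\frac{L-2}{k}-\frac1{k^2}.
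\end{equation}

\smallskip
{\em Lower bound for the Faber--Krahn constant.} First suppose that $\varphi_\varepsilon\in H^1_0(D_\varepsilon)$ converge weakly to $\varphi$ in $H^1_0(\Omega)$. Expand $\int|\nabla(\varphi_\varepsilon-\chi\omega_\varepsilon)|^2\ge0$, and apply \eqref{eq:corrector} to both sequences $\varphi_\varepsilon$ and $\chi\omega_\varepsilon$. This gives $\liminf\int|\nabla\varphi_\varepsilon|^2\ge2\mathcal E(\varphi,\chi)-\mathcal E(\chi,\chi)$. Letting $\chi\to\varphi$, we obtain
\begin{equation}\label{eq:lsc}
\liminf_{\varepsilon\to0}\int_\Omega|\nabla\varphi_\varepsilon|^2\ge\mathcal E(\varphi,\varphi).
\end{equation}

Let $\Lambda_0=\liminf_{\varepsilon\to0}\Lambda(D_\varepsilon)$. It is at most $\pi j^2$, because each $D_\varepsilon$ contains a disc. Along a subsequence, choose $\varphi_\varepsilon\in H^1_0(D_\varepsilon)$ with $\int\varphi_\varepsilon^2=1$ such that
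\[
a_\varepsilon:=|\{\varphi_\varepsilon\neq0\}|\to a,\qquad a_\varepsilon\int_\Omega|\nabla\varphi_\varepsilon|^2\to\Lambda_0 .
\]
Let $a_0$ be the constant of Lemma \ref{lm:cyl}. If $a<a_0$, that lemma gives $\Lambda_0\ge a_0$.

If $a\ge a_0$, the energies of the $\varphi_\varepsilon$ are bounded. A further subsequence converges to some $\varphi$ weakly in $H^1_0(\Omega)$, strongly in $L^2(\Omega)$ and almost everywhere. Then $\int\varphi^2=1$, and $|\{\varphi\ne0\}|\le a$ by Fatou's lemma. By \eqref{eq:lsc} and Lemma \ref{lm:cyl},
\[
\Lambda_0\ge a\Big(\frac{\pi^2}{(a+\pi)^2}+k^2\Big)\ge2\pi k\,\frac a{a+\pi}.
\]
Fix $R>a_0$. Considering separately the cases $a<a_0$, $a_0\le a\le R$ and $a>R$, we find
\begin{equation}\label{eq:lowerFK}
\Lambda_0\ge\min\Big\{a_0,\ \frac{a_0\pi^2}{(R+\pi)^2},\ \frac{2\pi kR}{R+\pi}\Big\}.
\end{equation}

\smallskip
{\em Conclusion.} If $k$ is small, depending only on $R$, the minimum in \eqref{eq:lowerFK} is its last entry. Since $|D_\varepsilon|\le L$, \eqref{eq:lowerL} and \eqref{eq:lowerFK} give, for such $k$,
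\[
\liminf_{L\to\infty}\ \liminf_{\varepsilon\to0}\ \frac{\LL(D_\varepsilon)\Lambda(D_\varepsilon)}{|D_\varepsilon|}\ge\frac{2\pi R}{R+\pi}.
\]
Here $R$ is arbitrary, and the opposite bound is Theorem \ref{thm1}.
\end{proof}

We now turn from the total lifetime to the time spent near a given point.

\bigskip\noindent
{\bf Excursions.} Let $D\subset\R^2$ be bounded by finitely many disjoint smooth Jordan curves. For $z\in D$ and distinct $x,y\in\partial D$, the Poisson kernel and the boundary Poisson kernel are
\[
P(z,x)=\partial_{n_x}G(z,x),\qquad H(x,y)=\partial_{n_x}\partial_{n_y}G(x,y),
\]
where $n$ is the inner normal. Both are positive by Hopf's lemma. We set
\begin{equation}\label{eq:rho}
\rho(z)=\frac{P(z,x)P(z,y)}{H(x,y)} .
\end{equation}
This is the limit of the $3G$ quotient $G(x',z)G(z,y')/G(x',y')$ as $x'\to x$ and $y'\to y$, and so it is conformally invariant. The Brownian excursion from $x$ to $y$ has occupation density $2\rho$ and mean duration $2\int_D\rho$.

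\begin{thm}[Sharp boundary $3G$ inequality]\label{thm3}
If $x$ and $y$ lie on the same component of $\partial D$, then
\begin{equation}\label{eq:3G}
P(z,x)P(z,y)\le\frac1\pi\,H(x,y)\qquad\hbox{for all }z\in D .
\end{equation}
Equality holds if and only if $D$ is simply connected and $z$ lies on the hyperbolic geodesic joining $x$ to $y$.
\end{thm}

The function $\rho$ alone satisfies no useful maximum principle. We pair it with the stream function of the probability current. In a strip this pair takes its values on an arch of a cycloid, and we show that holes can only move it inside the arch.

\begin{proof}[Proof of Theorem {\rm\ref{thm3}}]
Let $\Gamma$ be the boundary curve through $x$ and $y$. In the Riemann sphere, map the side of $\Gamma$ that contains $D$ conformally onto the strip $S=\R\times(0,\pi)$, with $x$ sent to $X=+\infty$ and $y$ to $X=-\infty$. We identify $D$ with its image $S\setminus K$. Here $K$ is a finite, possibly empty, union of disjoint smooth closed Jordan domains, compactly contained in $S$.

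Let $u$ and $v$ be the functions $P(\cdot,x)/\sqrt{H(x,y)}$ and $P(\cdot,y)/\sqrt{H(x,y)}$ in the new coordinates. They are positive and harmonic, vanish on $\partial D$, and satisfy $uv=\rho$. As before, set $\theta=\frac12\log(u/v)$. By Lemma \ref{lm:stream} there is $\psi\in C^1(\overline S)$ such that
\begin{equation}\label{eq:psi}
\nabla\psi=(v\nabla u-u\nabla v)^\perp=2\rho\,(\nabla\theta)^\perp\ \hbox{ in }D,\qquad |\psi|\le\tfrac12\ \hbox{ in }\overline S .
\end{equation}

\smallskip
{\em The equation.} From \eqref{eq:psi} we get $\Delta\psi=\nabla\rho\cdot\nabla\psi/\rho$. We also have $\Delta\rho=2\nabla u\cdot\nabla v$ and $|\nabla\rho|^2-|\nabla\psi|^2=4\rho\,\nabla u\cdot\nabla v$. Hence $Z=\rho+i\psi$ solves
\begin{equation}\label{eq:harmonic}
\Delta Z=\frac{Z_X^2+Z_Y^2}{2\Re Z}\qquad\hbox{in }D .
\end{equation}
This is the harmonic map equation for the metric $|{\rm d}Z|^2/\Re Z$ on the right half-plane.

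\smallskip
{\em Adapted coordinates.} For $|\eta|\le\frac\pi2$ let
\begin{equation}\label{eq:cycloid}
\zeta(\eta)=\cos^2\eta+i(\eta+\sin\eta\cos\eta).
\end{equation}
For $|\eta|<\frac\pi2$, direct computation gives
\begin{equation}\label{eq:zeta}
\zeta'=2ie^{i\eta}\cos\eta,\qquad \zeta''=-2e^{2i\eta}=\frac{\zeta'^2}{2\Re\zeta},\qquad \Re(e^{-i\eta}\zeta)=\cos\eta+\eta\sin\eta>0 .
\end{equation}
In particular $\Im(\overline\zeta\zeta')=2\cos\eta\,(\cos\eta+\eta\sin\eta)>0$. So the argument of $\zeta$ increases strictly between the endpoints $\zeta(\pm\frac\pi2)=\pm\frac{i\pi}2$. It follows that every $Z\neq0$ with $\Re Z\ge0$ can be written uniquely as
\[
Z=\sigma\,\zeta(\eta),\qquad \sigma>0,\quad|\eta|\le\tfrac\pi2 .
\]
The coordinates $\sigma,\eta$ are continuous, and are smooth where $\Re Z>0$. We extend $\sigma$ continuously by $\sigma=0$ at $Z=0$. Composing with $Z=\rho+i\psi$, we regard $\sigma$ and $\eta$ as functions on $D$. Then $\sigma$ is continuous up to $\partial D$, and $\rho=\sigma\cos^2\eta$.

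\smallskip
{\em The maximum principle.} Substitute $Z=\sigma\zeta(\eta)$ in \eqref{eq:harmonic}. The terms containing $|\nabla\eta|^2$ cancel by the second relation in \eqref{eq:zeta}, and we are left with
\begin{equation}\label{eq:sigma}
\zeta\,\Delta\sigma+\sigma\zeta'\,\Delta\eta=\nabla\sigma\cdot\Big(\frac{\zeta^2}{2\rho}\nabla\sigma+\Big(\frac{\sigma\zeta\zeta'}{\rho}-2\zeta'\Big)\nabla\eta\Big).
\end{equation}
Multiply by $e^{-i\eta}$ and take real parts. By \eqref{eq:zeta}, the term with $\Delta\eta$ disappears and the coefficient of $\Delta\sigma$ is positive. Hence $\Delta\sigma=b\cdot\nabla\sigma$ for a smooth real vector field $b$ on $D$, and $\sigma$ obeys the strong maximum principle.

On $\partial D$ we have $\rho=0$, so that $\sigma=\frac2\pi|\psi|\le\frac1\pi$. By Lemma \ref{lm:stream}, $\sigma\to\frac1\pi$ uniformly as $X\to\pm\infty$. Therefore $\rho\le\sigma\le\frac1\pi$ in $D$, which is \eqref{eq:3G}.

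\smallskip
{\em The case of equality.} Suppose that $\rho=\frac1\pi$ at some point. Then $\sigma\equiv\frac1\pi$ by the strong maximum principle, and $\eta$ is harmonic by \eqref{eq:sigma}. Moreover $\nabla\psi=\sigma\Im\zeta'\,\nabla\eta=2\rho\nabla\eta$. Comparing with \eqref{eq:psi} gives $\nabla\eta=(\nabla\theta)^\perp$, so $\eta$ has zero flux through every closed curve in $D$.

On the other hand, $|\eta|<\frac\pi2$ in $D$, while on each component of $\partial K$ the function $\eta$ is identically $\frac\pi2$ or identically $-\frac\pi2$. By Hopf's lemma its flux through such a component is not zero. Hence $K$ is empty.

When $K$ is empty, $u$ and $v$ are multiples of $e^{X}\sin Y$ and $e^{-X}\sin Y$, and $\rho=\frac1\pi\sin^2Y$. Equality then holds exactly on the midline of the strip, which is the hyperbolic geodesic joining its ends.
\end{proof}

\section{Examples}

The following three families of domains test the constants and the hypotheses of our results.

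\begin{enumerate}
\item {\em Long rectangles.} Let $D=(0,L)\times(0,\pi)$, and take $u=U(X)\sin Y$ and $v=V(X)\sin Y$, with $U,V$ as in Lemma \ref{lm:1d} for $k=1$. These are Green potentials of bounded nonnegative functions. Lemmas \ref{lm:dual} and \ref{lm:1d} give $\LL(D)\ge L-3$, while $|D|=\pi L$. This recovers the known lower bound in \eqref{eq:range}.

Far from the ends, the bands $D_t$ in the proof of Theorem \ref{thm1} are close to squares of side $\pi$. For $g$ close to the cosine, $\varphi_t$ is close to a first eigenfunction of such a square. The product of area and first eigenvalue is $2\pi^2$ for a square and $\pi j^2$ for a disc. Their ratio, $2\pi/j^2=1.0864\ldots$, is exactly the gap in \eqref{eq:range}.

\item {\em Points on different boundary components.} Let $D=(0,L)\times\T$, which is conformally an annulus. Suppose that $P(z,x)P(z,y)\le c\,H(x,y)$ for all $z\in D$, all $x$ on $\{X=0\}$ and all $y$ on $\{X=L\}$. Integrating in $x$ and $y$ gives
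\[
\Big(1-\frac XL\Big)\frac XL\le\frac cL\qquad\hbox{for }0<X<L,
\]
so that $c\ge L/4$. Thus no absolute constant can replace $1/\pi$ in Theorem \ref{thm3} if the hypothesis on $x$ and $y$ is dropped.

\item {\em Surfaces of genus zero.} A compact oriented Riemannian surface of genus zero with nonempty smooth boundary is conformally equivalent to a smooth planar domain. By Theorem \ref{thm3}, an excursion between two points of one boundary component has mean duration
\begin{equation}\label{eq:genus}
2\int_D\rho\le\frac2\pi\,|D| ,
\end{equation}
with no assumption on the curvature or on the number of holes.

The constant in \eqref{eq:genus} is optimal even among flat annuli. To see this, take $\{\delta<|z|<1\}$ with $x=1$, $y=-1$ and the flat metric $|z|^{2\gamma-2}|{\rm d}z|^2$, where $\gamma>0$. This is a truncated cone. The Euclidean Poisson kernels of the annulus and of the unit disc differ by at most a constant times $\log|z|/\log\delta$. So, as $\delta\to0$, the function $\rho$ converges pointwise and boundedly to the corresponding function $\rho_0$ of the disc. The ratio of mean duration to area therefore tends to
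\[
\frac{2\int_{|z|<1}\rho_0\,|z|^{2\gamma-2}}{\int_{|z|<1}|z|^{2\gamma-2}} ,
\]
where the integrals are Euclidean. As $\gamma\to0$ the normalized weight concentrates at the origin, and this ratio tends to $2\rho_0(0)=2/\pi$.
\end{enumerate}

\section{Conclusions and perspectives}

We have shown that holes, whatever their number and shape, can raise the Cranston--McConnell constant above its simply connected value by a factor of at most $2\pi/j^2<1.087$. We have also found the best constants in the inequality on surfaces \eqref{eq:main}, in the boundary $3G$ inequality \eqref{eq:3G}, and in the bound \eqref{eq:genus} for excursions.

Whether $C_*=1/\pi$ remains open. Our results put two limits on a possible proof. By Theorem \ref{thm2}, the factor $2\pi$ in \eqref{eq:main} cannot be improved by an argument valid on all surfaces. By the third example, local flatness is not sufficient either, even when both endpoints lie on one boundary curve. A proof must therefore use the global geometry of the plane. The first example suggests looking for a sharp form of the fact that the overlapping bands $D_t$ cannot all be discs. It would also be of interest to find the sharp form of Theorem \ref{thm3} for interior poles.

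\appendix
\section{Appendix: technical results}

We begin with the standard reduction of the lifetime to a bilinear inequality.

\begin{lm}\label{lm:dual}
Let $f,\tilde f$ be bounded, nonnegative and not almost everywhere zero, and let $u=Gf$, $v=G\tilde f$. Then
\[
2\int_Duv\le\LL(D)\int_Dfv=\LL(D)\int_D\nabla u\cdot\nabla v .
\]
Moreover, \eqref{eq:dual} holds.
\end{lm}

\begin{proof}
The function $v$ is positive and superharmonic, so $2Gv\le\LL(D)\,v$. Since $G$ is symmetric, $\int uv=\int f\,Gv$, and the first claim follows.

Conversely, suppose that $\int uv\le c\int fv$ for all nonnegative $f,\tilde f\in C_c^\infty(D)$. Since $f$ is arbitrary, $Gv\le cv$ almost everywhere. The inequality holds everywhere, because $Gv$ is lower semicontinuous and $v$ is continuous. Let $\tilde f$ run through an approximate identity at a point $y$. Fatou's lemma gives
\[
\int_DG(x,z)G(z,y)\d z\le c\,G(x,y)\qquad\hbox{for }x\ne y,
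\]
and for $x=y$ the right-hand side is infinite. Integrating in $y$ against a positive measure, we obtain $Gh\le ch$ for every Green potential $h$. Every positive superharmonic function is an increasing limit of Green potentials, for instance of its balayages on an exhaustion by compact sets (see \cite{Doob}). Hence $\LL(D)\le2c$.
\end{proof}

The next computation gives the lower bounds for both rectangles and cylinders.

\begin{lm}\label{lm:1d}
Let $k>0$ and $L>2$. Let $U\in H^1_0(0,L)$ solve $-U''+k^2U=\mathbf 1_{(0,1)}$, and set $V(X)=U(L-X)$. Then
\[
2\int_0^LUV\d X\ge\Big(\frac{L-2}k-\frac1{k^2}\Big)\int_0^1V\d X .
\]
\end{lm}

\begin{proof}
Both functions are positive in $(0,L)$. For some $c>0$ we have $U=c\sinh k(L-X)$ on $[1,L]$ and $V=c\sinh kX$ on $[0,L-1]$. Integration by parts gives
\[
\int_0^1V\d X=(UV'-U'V)(1)=c^2k\sinh kL .
\]
On the other hand,
\[
2\int_1^{L-1}UV\d X=c^2\Big((L-2)\cosh kL-\frac{\sinh k(L-2)}k\Big)\ge c^2\Big(L-2-\frac1k\Big)\sinh kL . \qedhere
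\]
\end{proof}

On the cylinder, the Faber--Krahn inequality is two-dimensional for small sets and one-dimensional for large ones.

\begin{lm}\label{lm:cyl}
There is an absolute constant $a_0>0$ with the following property. Let $\varphi\in H^1_0((0,L)\times\T)$ satisfy $\int\varphi^2=1$, and set $a=|\{\varphi\ne0\}|$ and $\lambda=\int|\nabla\varphi|^2$. Then
\[
\lambda\ge\frac{\pi^2}{(a+\pi)^2},\qquad\hbox{and}\qquad a\lambda\ge a_0\ \hbox{ if }a\le a_0 .
\]
\end{lm}

\begin{proof}
By the inequalities of H\"older and Ladyzhenskaya on $\R\times\T$, we have $1\le a\int\varphi^4\le C_0\,a(1+\lambda)$ with an absolute constant $C_0$. The second claim follows with $a_0=1/(2C_0)$.

For the first claim we may assume that $\lambda<1$. Let $m(Y)$ be the $L^2$ norm of $\varphi(\cdot,Y)$, and let $l(Y)$ be the measure of $\{X:\varphi(X,Y)\ne0\}$. Then $\int_\T m^2=1$ and $\int_\T m'^2\le\lambda$, so that $m\ge1-\sqrt\lambda$ on $\T$. Also $\int_\T l=a$. For almost every $Y$, the set where $\varphi(\cdot,Y)\ne0$ is a union of intervals of length at most $l(Y)$. The one-dimensional Poincar\'e inequality and Jensen's inequality give
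\[
\lambda\ge\int_\T\frac{\pi^2m^2}{l^2}\d Y\ge\frac{\pi^2(1-\sqrt\lambda)^2}{a^2}.
\]
This is equivalent to $\sqrt\lambda\ge\pi/(a+\pi)$.
\end{proof}

Finally we construct the stream function. This is the step that requires $x$ and $y$ to lie on the same boundary curve.

\begin{lm}\label{lm:stream}
In the setting of the proof of Theorem {\rm\ref{thm3}}, there is $\psi\in C^1(\overline S)$ satisfying \eqref{eq:psi} and such that, with $\zeta$ as in \eqref{eq:cycloid},
\begin{equation}\label{eq:ends}
(\rho+i\psi)(X,Y)\to\tfrac1\pi\,\zeta\big(Y-\tfrac\pi2\big)\qquad\hbox{as }X\to\pm\infty,\hbox{ uniformly in }Y .
\end{equation}
\end{lm}

\begin{proof}
{\em Behaviour at the ends.} A conformal map between smooth domains is smooth up to the boundary, with nonzero derivative. Hence, as $X\to+\infty$, the distance from $x$ in the original domain is comparable to $e^{-X}$. It follows that $u=O(e^X)$ and that $v$ is bounded. Expanding in sine series to the right of $K$, we find
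\[
u=c_1e^X\sin Y+O(e^{-X}),\qquad v=c_2e^{-X}\sin Y+O(e^{-2X}),
\]
and these expansions can be differentiated.

The midline of $S$ corresponds to a curve meeting $\Gamma$ orthogonally at $x$. Along that curve, $P(z,x)\sim1/(\pi|z-x|)$ and $P(z,y)\sim H(x,y)|z-x|$. Thus $\rho\to1/\pi$ along the midline, which means that $c_1c_2=1/\pi$. The same argument applies at the other end. Writing $J=(J_1,J_2)=v\nabla u-u\nabla v$, we obtain
\begin{equation}\label{eq:limits}
\rho\to\tfrac1\pi\sin^2Y,\qquad J_1\to\tfrac2\pi\sin^2Y\qquad\hbox{uniformly as }X\to\pm\infty .
\end{equation}

\smallskip
{\em Definition of $\psi$.} The field $J$ is divergence free in $D$, smooth up to $\partial D$, and zero on $\partial D$. Extended by zero to $K$, it is locally Lipschitz and divergence free in the whole strip. Set
\[
\psi(X,Y)=-\frac12+\int_0^YJ_1(X,s)\d s .
\]
Then $\nabla\psi=J^\perp$, and \eqref{eq:ends} follows from \eqref{eq:limits}. Since $J$ vanishes on $\partial S$, the function $\psi$ is constant on each side of the strip. By \eqref{eq:ends}, the constants are $-\frac12$ and $\frac12$.

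\smallskip
{\em The bound $|\psi|\le\frac12$.} By Hopf's lemma, $u$ and $v$ vanish exactly to first order on $\partial K$. So $\theta$ is smooth up to $\partial K$, and we may extend it smoothly to $S$. For $c>\frac12$, the function $\chi=(\psi-c)_+$ is Lipschitz and has compact support in $S$. Since $(\nabla\theta)^\perp$ is divergence free and $\nabla\psi=0$ on $K$,
\[
0=\int_S(\nabla\theta)^\perp\cdot\nabla\chi=\int_D\frac{|\nabla\chi|^2}{2\rho}.
\]
Thus $\nabla\chi=0$ almost everywhere in $S$, and so $\chi=0$. This proves that $\psi\le\frac12$. The same argument with $(-\psi-c)_+$ gives $\psi\ge-\frac12$.
\end{proof}

\end{document}
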